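\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\hd}{\dim_{\textup{H}}}

\begin{document}

\title[A non-compact dimension spectrum]{An elementary example of a non-compact self-affine dimension spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dimension spectrum of an infinite iterated function system records the Hausdorff dimensions of the attractors of its subsystems. Jurga proved that, for self-affine systems with the strong open set condition, this set can fail to be compact and can have isolated points. We deduce both results from one explicit planar system. The part of its spectrum below $1$ is countable, is dense in $[0,\frac13]$ and has infinitely many isolated points. The proof uses only binary expansions and the dimension of a Cantor set with equal contraction ratios.
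\end{abstract}

\maketitle

\section{Introduction}

By an infinite iterated function system (IFS) we mean a countably infinite family $\F=\{S_i\}_{i\in\Lambda}$ of contractions of $[0,1]^d$ whose ratios are bounded away from $1$. It is \emph{self-affine} if every $S_i$ is an invertible affine map. Each non-empty $\I\subset\Lambda$ determines a subsystem with an attractor $F_\I$, and the \emph{dimension spectrum} of $\F$ is
\[
D(\F):=\{\hd F_\I : \emptyset\neq\I\subset\Lambda\},
\]
where $\hd$ is Hausdorff dimension.

This set was first studied for conformal systems. Kesseb\"ohmer and Zhu \cite{kz} showed that the continued fraction system has spectrum $[0,1]$, which settled the Texan conjecture. Chousionis, Leykekhman and Urba\'nski \cite{clu} showed that an infinite conformal IFS with the open set condition and bounded distortion always has a compact and perfect spectrum.

Jurga \cite{jurga} took up the self-affine case under the strong open set condition (SOSC), which is recalled in \S\ref{prelim}. She found that compactness and perfectness persist in the plane when every subsystem is strongly irreducible, a result we do not revisit, and that both can fail in general. Later work on infinite self-affine systems includes the thermodynamic formalism of K\"aenm\"aki and Morris \cite{km} and the diagonal systems with spectrum $[0,2]$ of van Golden, Kalle, Kombrink and Samuel \cite{gkks}. The purpose of this note is to give a short proof of Jurga's two negative results.

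\begin{thm}[{\cite[Theorem 1.4]{jurga}}]\label{main}
The dimension spectrum of an infinite self-affine IFS with the SOSC need not be compact.
\end{thm}

\begin{thm}[{\cite[Theorem 1.5]{jurga}}]\label{isol}
The dimension spectrum of an infinite self-affine IFS with the SOSC can have isolated points.
\end{thm}

The original proof of Theorem \ref{main}, which is the only one we know of, uses upper and lower pressure estimates for positive matrices to locate a gap among the affinity dimensions of the subsystems. It converts affinity dimensions into Hausdorff dimensions by the theorem of B\'ar\'any, Hochman and Rapaport \cite{bhr}, together with work of K\"aenm\"aki and Reeve \cite{kr} on infinite systems. One endpoint of the gap is then removed from the spectrum by a choice of translations.

We use a counting argument instead. Our maps are grouped into infinitely many finite columns. A subsystem that meets two columns projects onto a set containing an interval, so every subsystem of dimension less than $1$ lies in one column and is finite. Thus $D(\F)\cap[0,1)$ is countable. The columns are large enough to make this set dense in an interval, so it cannot be closed.

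Two ingredients come from earlier work. In her proof of Theorem \ref{isol}, Jurga \cite[\S5.2]{jurga} uses a system with two columns, treats a subsystem inside one column as a self-similar set, and bounds the dimension of any other subsystem by projecting it. Das and Simmons \cite[final section]{ds} observe that the overlapping maps $x\mapsto x/2+a$, $a\in\mathbb{Q}\cap[0,1]$, have spectrum $\{0,1\}$. We take maps of this kind as the horizontal parts in Jurga's column argument, and use the vertical coordinate to separate the images. What we add is this combination and the counting argument that it makes possible.

Definitions and one classical lemma are collected in \S\ref{prelim}. The example and the proofs of both theorems are in \S\ref{example}.

\section{Preliminaries}\label{prelim}

\subsection{Attractors and separation}

We follow the conventions of \cite{jurga}. The attractor of the subsystem indexed by $\I$ is
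\[
F_\I:=\Big\{\lim_{m\to\infty}S_{i_1}\circ\cdots\circ S_{i_m}(0) : i_1,i_2,\ldots\in\I\Big\}.
\]
It is a non-empty subset of $[0,1]^d$ and satisfies $F_\I=\bigcup_{i\in\I}S_i(F_\I)$. The system $\{S_i\}_{i\in\I}$ has the \emph{SOSC} if there is an open set $U$ meeting $F_\I$ whose images $S_i(U)$, $i\in\I$, are pairwise disjoint subsets of $U$.

\subsection{Dimension of Cantor sets}

Orthogonal projections do not increase Hausdorff dimension, since they do not increase distances. The only other fact we need is the simplest case of Moran's formula \cite{moran}. We include the standard proof.

\begin{lma}\label{cantor}
Let $0<r<1$, and suppose that $k\geq1$ maps of the form $y\mapsto ry+t$ send $[0,1]$ onto pairwise disjoint subintervals of $[0,1]$. Then their attractor $E$ has Hausdorff dimension $s=\log k/\log(1/r)$.
\end{lma}

\begin{proof}
The $m$-fold compositions send $[0,1]$ onto $k^m$ disjoint intervals of length $r^m$ that cover $E$. Since $k^mr^{ms}=1$, we get $\hd E\leq s$. Let $\mu$ be the probability measure on $E$ that gives each of these intervals mass $k^{-m}=r^{ms}$, for every $m$. An interval $V$ with $r^{m+1}\leq|V|<r^m$ meets at most two of them, so $\mu(V)\leq 2r^{-s}|V|^s$. Hence $\sum|V|^s\geq r^s/2$ for every countable cover of $E$ by intervals with lengths in $(0,1)$, and $\hd E\geq s$.
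\end{proof}

\section{A non-compact spectrum with infinitely many isolated points}\label{example}

\subsection{The example}

Let $\Lambda=\{(n,j)\in\mathbb{Z}^2 : n\geq1,\ 0\leq j\leq 2^n\}$, and let $\F$ consist of the maps
\[
S_{n,j}(x,y)=\Big(\frac{x}{2}+\frac1{4^n},\ \frac{y+2j}{8^n}+\frac1{4^n}\Big),\qquad (n,j)\in\Lambda.
\]
We call the $2^n+1$ indices with first entry $n$ the \emph{$n$th column}.

Each $S_{n,j}$ is an invertible affine map with contraction ratio $\frac12$. The images of $[0,1]^2$ under the maps of the $n$th column have disjoint vertical ranges. They lie in the strip $(0,1)\times[4^{-n},4^{1-n})$, because
\[
(2^{n+1}+1)\,8^{-n}+4^{-n}=3\cdot4^{-n}+8^{-n}<4^{1-n}.
\]
These strips are pairwise disjoint subsets of $U=(0,1)^2$. So the closed rectangles $S_{n,j}([0,1]^2)$ are pairwise disjoint subsets of $U$, and in particular $F_\I\subset U$ for every $\I$. Therefore $\F$ is an infinite self-affine IFS, and it satisfies the SOSC, as do all of its subsystems.

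\begin{prop}\label{spectrum}
For this system,
\[
D(\F)\cap[0,1)=\Big\{\frac{\log k}{n\log 8} : n,k\in\N,\ 1\leq k\leq 2^n+1\Big\}.
\]
\end{prop}

\begin{proof}
The point of $F_\I$ coded by $(n_1,j_1),(n_2,j_2),\ldots$ has first coordinate
\begin{equation}\label{xcoord}
x=\sum_{m=1}^\infty 2^{1-m}\,4^{-n_m}.
\end{equation}

Suppose that $\I$ meets two different columns $n$ and $n'$, and put $a=4^{-n}$ and $b=4^{-n'}$. Using only these two columns in \eqref{xcoord}, we obtain every number
\[
2a+2(b-a)\sum_{m=1}^\infty\varepsilon_m2^{-m},\qquad \varepsilon_m\in\{0,1\}.
\]
By binary expansion, these numbers fill the interval between $2a$ and $2b$. The projection of $F_\I$ to the $x$-axis contains this interval, so $\hd F_\I\geq1$.

Otherwise $\I$ consists of $k$ indices from a single column $n$, where $k$ can be any of $1,\ldots,2^n+1$. Then \eqref{xcoord} gives $F_\I=\{2\cdot4^{-n}\}\times E$, where $E$ is the attractor of the vertical parts of the $k$ maps. Lemma \ref{cantor} with $r=8^{-n}$ gives $\hd F_\I=\log k/(n\log8)$. This is less than $1$ because $2^n+1<8^n$.
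\end{proof}

\subsection{Non-compactness and isolated points}

\begin{proof}[Proof of Theorem \ref{main}]
Taking $k=2^m$ with $0\leq m\leq n$ in Proposition \ref{spectrum} shows that $D(\F)$ contains $m/(3n)$. It therefore contains every rational number in $[0,\frac13]$. If $D(\F)$ were closed, it would contain all of $[0,\frac13]$. This is impossible, since $D(\F)\cap[0,1)$ is countable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{isol}]
A value in Proposition \ref{spectrum} exceeds $\frac13$ exactly when $k=2^n+1$. Hence $D(\F)\cap(\frac13,1)$ consists of the numbers
\[
s_n=\frac13+\frac{\log(1+2^{-n})}{n\log8},\qquad n\geq1.
\]
This sequence decreases strictly to $\frac13$, so every $s_n$ is an isolated point of $D(\F)$.
\end{proof}

\begin{rem}
An explicit limit point missing from $D(\F)$ is $\log(3/2)/\log8\in(0,\frac13)$. By Proposition \ref{spectrum}, it could belong to $D(\F)$ only if $(3/2)^n$ were an integer for some $n\geq1$.
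\end{rem}

\begin{rem}
Our linear parts are diagonal with constant norm, as in Jurga's example for Theorem \ref{isol}. In her example for Theorem \ref{main} they form a strongly irreducible family and their norms tend to zero. Neither property is part of the theorem or of the definition of an IFS in \cite{jurga}.

We do not obtain decaying norms, but strong irreducibility is easy to arrange. All our rectangles lie in $\{y\leq\frac78\}$. So we may add, without losing the SOSC, one similarity that maps $[0,1]^2$ into $(0,1)\times(\frac78,1)$ and rotates by an irrational multiple of $\pi$. Its linear part preserves no finite union of lines. A subsystem of dimension less than $1$ still meets at most one column, so it is still finite, and the proof of Theorem \ref{main} applies unchanged.
\end{rem}

\end{document}
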